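\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\fd}{\lr{\dx}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Noe}{\widetilde{\mathcal{N}}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Err}{Err}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Scattering for 1d NLKG below the energy space]{Scattering below the energy space for the one-dimensional Klein-Gordon equation with exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

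\begin{document}

\begin{abstract}
We study the defocusing Klein-Gordon equation on the line with nonlinearity $(e^{u^2}-1-u^2)u$. Ikeda, Inui and Okamoto proved that its finite-energy solutions scatter. We remove the assumption of finite energy. For every $s>\frac12$, arbitrary data in $H^s(\R)\times H^{s-1}(\R)$ generate a global solution which scatters in that space, with bounds depending only on $s$ and the norm of the data. The range is optimal: no such bound holds for $s\le\frac12$. The proof combines an interaction Morawetz estimate with a global smoothing estimate for high frequencies in a large low-frequency background.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of real-valued solutions to
\begin{equation}\label{NLKG}
u_{tt}-u_{xx}+u+\No(u)=0,\qquad \No(u):=(e^{u^2}-1-u^2)u,
\end{equation}
on $\R_t\times\R_x$, with data $(u(0),u_t(0))=(u_0,u_1)$ in $\Hc^s:=H^s(\R)\times H^{s-1}(\R)$. For $s\ge1$ the energy
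\[
E(u):=\frac12\int_\R\big\{u_t^2+u_x^2+u^2+\Noe(u)\big\}\,dx,\qquad \Noe(u):=e^{u^2}-1-u^2-\tfrac12u^4,
\]
is finite and conserved. For $s<1$ it is in general infinite.

Nakamura and Ozawa \cite{NO} developed the local and small-data theory for such equations. For large data, Nakanishi \cite{Nak} proved energy scattering in one dimension for defocusing powers higher than five. The nonlinearity in \eqref{NLKG} starts with the mass-critical term $\frac12u^5$, so the mass-critical Schr\"odinger equation appears as a limit problem. Using the method of Killip, Stovall and Visan \cite{KSV} and the theorem of Dodson \cite{Dod} on that limit problem, Ikeda, Inui and Okamoto obtained the following result.

\begin{thm}[{\cite[Theorem 1.1]{IIO}}]\label{thm:IIO}
Let $(u_0,u_1)\in\Hc^1$ and $\frac12<s<\frac{11}{12}$. The solution to \eqref{NLKG} is global, scatters in $\Hc^1$, and satisfies $\|\fd^{s-1/2}u\|_{L^6_{t,x}}\le C(E(u))$. In particular, $\|u\|_{L^6_{t,x}}$ is bounded on each sublevel set of the energy.
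\end{thm}

The space-time norm here has the regularity of $\Hc^s$, and \eqref{NLKG} is locally well-posed in $\Hc^s$ for all $s>\frac12$. It is therefore natural to ask whether the hypothesis $(u_0,u_1)\in\Hc^1$ is needed.

Below the energy space, scattering for the three-dimensional Klein-Gordon equation with powers $3<p<5$ was proved by Roy \cite{Roy} for radial data and by Kwon and Roy \cite{KR} in general. In \cite{KR} the required regularity tends to $1$ as the data grow. For Schr\"odinger equations more is known; see \cite{CKSTT2,CHVZ} and the recent papers \cite{MMSZ,SZ}. We are not aware of a large-data scattering result for \eqref{NLKG} with any $s<1$. Our main theorem covers all $s>\frac12$.

\begin{thm}\label{thm:main}
Let $s>\frac12$, $A\ge1$ and $\|(u_0,u_1)\|_{\Hc^s}\le A$. Then \eqref{NLKG} has a unique global solution with $(u,u_t)\in C(\R;\Hc^s)$, and
\begin{equation}\label{mainbound}
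\|(u,u_t)\|_{L^\infty_t\Hc^s}+\|\fd^{s-1/2}u\|_{L^6_{t,x}}\le C(s,A).
\end{equation}
There are solutions $u^\pm$ to the linear Klein-Gordon equation, with data in $\Hc^s$, such that
\[
\lim_{t\to\pm\infty}\|(u-u^\pm,u_t-u_t^\pm)(t)\|_{\Hc^s}=0.
\]
If $s<1$, then moreover
\begin{equation}\label{expbound}
\|(u,u_t)\|_{L^\infty_t\Hc^s}\le\exp(C_sA^2).
\end{equation}
\end{thm}

For $s\ge1$ the theorem follows from Theorem \ref{thm:IIO} by persistence of regularity, so the new range is $\frac12<s<1$. Neither this range nor the form of \eqref{expbound} can be improved.

\begin{thm}\label{thm:sharp}
{\rm(i)} Let $s\le\frac12$. There are finite-energy solutions $u^n$ to \eqref{NLKG}, whose data are bounded in $\Hc^s$, and times $t_n\to0$ such that $\|u^n_t(t_n)\|_{H^{s-1}}\to\infty$. If $s<\frac12$, the data tend to zero in $\Hc^s$.

{\rm(ii)} Let $s>\frac12$. For all large $A$ there are smooth data with $\|(u_0,u_1)\|_{\Hc^s}\le A$ for which $\|u_t\|_{L^\infty_tH^{s-1}}\ge\exp(c_sA^2)$, where $c_s>0$.
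\end{thm}

Thus \eqref{mainbound} holds if and only if $s>\frac12$. We do not decide whether each individual large datum in $\Hc^{1/2}$ scatters. By Theorem \ref{thm:sharp}, the bounds would have to depend on its profile.

We now describe the proof of Theorem \ref{thm:main}. As in the methods of Bourgain \cite{Bou} and of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1}, we follow the energy of the part of $u$ with frequencies below a large number $N$. Initially this energy is $O(N^{2-2s})$, which is $o(N)$ precisely when $s>\frac12$. We show that it remains $o(N)$ for all time. The constant in Theorem \ref{thm:IIO} is not quantitative and cannot be used to sum the increments. We use three other ingredients.

The first is an interaction Morawetz estimate (\S\ref{S:Mor}), which bounds the $L^8_{t,x}$-norm by a power of $N$. For Schr\"odinger equations such estimates go back to \cite{CKSTT2}; see \cite{CHVZ,PV} for one dimension. Their div-curl formulation is well known \cite{Ser,IT,HTZ}. For \eqref{NLKG} the determinant of the stress-energy tensor has no sign, and the point is to recover positivity after averaging in space and time.

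The second is a smoothing estimate (\S\ref{S:smooth}). A wave of frequency above $N$ outruns the low-frequency part and crosses it only once. The total effect of the crossing is measured by the low-frequency energy divided by $N$, whatever the length of the time interval.

The third is an induction on the frequency cutoff (\S\ref{S:apriori}), in the spirit of the long-time Strichartz estimates of \cite{Dod}. With gaps between the cutoffs shrinking to zero, it gives a polynomial bound for the high frequencies. With gaps of logarithmic size, it turns this bound into a small one.

Theorem \ref{thm:IIO} is used only at the end, to bound the $L^6_{t,x}$-norm of the low-frequency part. Theorem \ref{thm:sharp} follows from the familiar reduction to an ordinary differential equation by finite speed of propagation; compare \cite{CCT,IMM}.

\subsection{Notation}
We write $D=-i\dx$, $\partial_\pm=\dt\pm\dx$, $g_\pm=\partial_\pm g$, $\Box=\partial_+\partial_-$ and $T_yg=g(\cdot-y)$. Convolutions and frequency supports refer to $x$ unless we say otherwise. When the time interval $J$ is clear, $\|\cdot\|_p$ is the norm of $L^p(J\times\R)$. The constants $C$, $c$ and those implied by $\lesssim$ are absolute unless a dependence is indicated. We set
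\[
W(u):=u^2+\Noe(u),\qquad G(u):=u\No(u)-\Noe(u).
\]
The Taylor series show that $W'(u)=2u+2\No(u)$ and
\begin{equation}\label{elem}
G\ge2\Noe\ge\tfrac13u^6,\qquad |\No^{(k)}(u)|\lesssim|u|^{5-k}e^{u^2}\quad(k=0,1,2),
\end{equation}
and that $W(u)\sim e^{u^2}$ for $|u|\ge1$.

\section{Fundamental tools}

The function $v:=u+i\fd^{-1}u_t$ satisfies $\|v\|_{H^s}\sim\|(u,u_t)\|_{\Hc^s}$, and \eqref{NLKG} becomes
\[
-iv_t+\fd v+\fd^{-1}\No(u)=0,\qquad u=\Re v.
\]

\subsection{Strichartz estimates}
If $-iz_t+\fd z+\fd^{-1}F=0$ on $J\ni t_0$, then
\begin{equation}\label{Str}
\|z\|_{L^\infty_tH^{1/2}}+\|z\|_6\lesssim\|z(t_0)\|_{H^{1/2}}+\|F\|_{6/5};
\end{equation}
see \cite{GV} or \cite[Lemma 2.2]{IIO}. We also use the Christ-Kiselev lemma \cite{CK}: if $F\mapsto\int_JK(t,t')F(t')dt'$ is bounded from $L^p_tL^2_x$ to $L^q_tL^6_x$ and $p<q$, then its restriction to $t'<t$ obeys the same bound, up to a constant depending on $p$ and $q$.

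\subsection{Kernels and cutoffs}
Let $h$ be the convolution of $\pi^{-1}\lr{x}^{-2}$ with an even nonnegative Schwartz function of integral one and frequency support in $[-1,1]$. Put $h_R:=R^{-1}h(\cdot/R)$. Then $\int h_R=1$, the frequency support of $h_R$ lies in $[-1/R,1/R]$, and
\begin{equation}\label{hprop}
h\sim\lr{x}^{-2},\quad h*h\sim h,\quad|h^{(k)}|\lesssim_kh,\quad h(x)\le(1+|x-y|)^2h(y).
\end{equation}
For $R\le R'$ we have $h_R\lesssim(R'/R)h_{R'}$ and $h_R*h_{R'}\lesssim h_{R'}$.

From now on $N\ge1$ is a parameter, and
\[
\rho:=h_{1/N},\qquad g^*:=|g|+\rho*|g|.
\]
Note that $g^{**}\lesssim g^*$, that $\|g^*\|_p\le2\|g\|_p$, and that $\int g_1g_2^*=\int g_1^*g_2$ for $g_1,g_2\ge0$. Also $T_y\rho\sim\rho$ for $|y|\le1/N$.

Fix a smooth nonincreasing function $\sigma$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $P_{M,d}$ be the Fourier multiplier with symbol $\sigma((|\xi|-M)/d)$. It is an average of sharp frequency projections, so it is bounded on $L^p$, $1<p<\infty$, uniformly in $M$ and $d$. We call it a \emph{$\theta$-cutoff} if $M,d\ge\theta N$ and $M+d\le2N$. For two $\theta$-cutoffs we write
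\[
P_{M',d'}\prec P_{M,d}\quad\text{if}\quad M'+d'+\theta N\le M.
\]
The kernel of a compactly supported multiplier $m$ is $O((N^{-1}\|m\|_{L^1}+N\|m''\|_{L^1})\rho)$. Hence every $\theta$-cutoff $P$ satisfies
\begin{equation}\label{ptw}
|Pg|+N^{-1}|\dx Pg|+N^{-1}|\fd Pg|\lesssim\theta^{-1}\rho*|g|.
\end{equation}
In the same way, $|g|+N^{-1}|g_x|\lesssim\rho*|g|$ if $g$ has frequency support in $[-2N,2N]$.

\begin{lem}\label{lem:weight}
Let $\mu\ne0$ be a finite positive measure and $g=(h_R*\mu)^{\pm1/2}$. If $m$ is bounded and $|m^{(k)}(\xi)|\le K(N+|\xi|)^{-k}$ for $k=1,2$, then for $z\in L^2$
\[
\|g\,m(D)z\|_{L^2}\le\Big(\|m\|_{L^\infty}+\frac{CK}{NR}\Big)\|gz\|_{L^2}.
\]
\end{lem}

\begin{proof}
By \eqref{hprop}, $|g(x)-g(y)|\le R^{-1}|x-y|g(y)$. Therefore
\[
|[g,m(D)]z|\lesssim R^{-1}|\mathcal F^{-1}m'|*|gz|.
\]
It remains to note that $\|\mathcal F^{-1}m'\|_{L^1}\lesssim\|m'\|_{L^2}^{1/2}\|m''\|_{L^2}^{1/2}\lesssim K/N$.
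\end{proof}

\subsection{Balance laws}
We use the following standard form of the div-curl lemma.

\begin{lem}\label{lem:divcurl}
Let $f_i,g_i\in C(J;L^1)$ be real, with $g_i$ bounded and continuous. Suppose that $\partial_+f_1+\partial_-f_2=\Sigma$ and $\partial_+g_1+\partial_-g_2=\Sigma'$ on a compact interval $J$. Then
\[
\Big|\iint_{J\times\R}(f_1g_2-f_2g_1)\Big|\lesssim\big(\|(f_1,f_2)\|_{L^\infty_tL^1_x}+\|\Sigma\|_1\big)\big(\|(g_1,g_2)\|_{L^\infty_tL^1_x}+\|\Sigma'\|_1\big).
\]
\end{lem}

\begin{proof}
The time derivative of $\iint_{y<x}(f_1+f_2)(x)(g_1+g_2)(y)\,dxdy$ equals $2\int(f_1g_2-f_2g_1)dx$ plus the two terms containing $\Sigma$ and $\Sigma'$. Integrate over $J$.
\end{proof}

A \emph{low-frequency wave} on a compact interval $J$ is a real function $\phi\in C^2(J;L^2)$ with frequency support in $[-2N,2N]$. We put
\begin{gather*}
\Ec(\phi):=\Box\phi+\phi+\No(\phi),\qquad
\Err_R(\phi;J):=\sum_{\psi\in\{\phi,\phi_t,\phi_x\}}\|h_R*(\psi\,\Ec(\phi))\|_1,\\
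\Kc_R(\phi;J):=\sup_JE(\phi)+\Err_R(\phi;J),\qquad\Wc_\phi:=\rho*\big(W(\phi)+N^{-2}\phi_t^2\big).
\end{gather*}
Direct calculation gives
\begin{gather}
\partial_\mp(\phi_\pm^2)+\partial_\pm W(\phi)=2\phi_\pm\Ec(\phi),\label{bal}\\
\phi_+\phi_-=W(\phi)+G(\phi)+\tfrac12\Box(\phi^2)-\phi\,\Ec(\phi).\label{vir}
\end{gather}
In particular, $E(\phi)$ varies on $J$ by at most $\Err_R(\phi;J)$, for any $R>0$.

\section{Local theory}

\begin{prop}\label{prop:LWP}
Let $s>\frac12$ and $v(0)\in H^s$. There is a unique maximal solution $v\in C([0,T_*);H^s)$, and $T_*=\infty$ if its $H^s$-norm stays bounded. If $\|u\|_\infty+\|u\|_6\le K$ on $[0,T_*)$, then $T_*=\infty$,
\[
\|v\|_{L^\infty_tH^s}+\|\fd^{s-1/2}v\|_6\le C(s,K)\|v(0)\|_{H^s},
\]
and $e^{it\fd}v(t)$ converges in $H^s$ as $t\to\infty$.
\end{prop}

\begin{proof}
The first sentence follows by contraction, because $H^s$ is an algebra. Apply the fractional Leibniz rule \cite{GO} repeatedly to $u^n$, at the cost of a factor $C_s^n$, and sum the Taylor series of $\No$. On any interval this gives
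\[
\|\fd^{s-1/2}\No(u)\|_{6/5}\le C(s,K)\|u\|_6^4\|\fd^{s-1/2}u\|_6.
\]
Divide $[0,T_*)$ into $C(s,K)$ intervals on which $\|u\|_6$ is small, and apply \eqref{Str} to $\fd^{s-1/2}v$. This proves the bound. It also shows that $\fd^{s-1/2}\No(u)\in L^{6/5}_{t,x}$, which implies the convergence.
\end{proof}

The next proposition is our only use of Theorem \ref{thm:IIO}.

\begin{prop}\label{prop:stab}
If a low-frequency wave satisfies $\sup_JE(\phi)\le N$ and $\|\Ec(\phi)\|_{6/5}\le K$, then $\|\phi\|_6\le C(N,K)$, uniformly in $J$.
\end{prop}

\begin{proof}
After subdividing $J$, we may assume $\|\Ec(\phi)\|_{6/5}\le\eps$ for a small $\eps=\eps(N)$. Let $\wt u$ solve \eqref{NLKG} with the same data as $\phi$ at $\min J$, and put $d=\phi-\wt u$. Theorem \ref{thm:IIO} gives $\|\wt u\|_6\le C(N)$. Both $\phi$ and $\wt u$ are $O(N^{1/2})$ pointwise, so
\[
|\Box d+d|\le C(N)(\wt u^4+d^4)|d|+|\Ec(\phi)|.
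\]
Divide $J$ into $C(N)$ intervals on which $\|\wt u\|_6$ is small. Then \eqref{Str} and a continuity argument on each of them give $\|d\|_6\le C(N)\eps$.
\end{proof}

\section{An interaction Morawetz estimate}\label{S:Mor}

\begin{prop}\label{prop:Mor}
There is an absolute constant $R_0\ge1$ such that every low-frequency wave on an interval $J$ with $|J|\ge1$ satisfies
\[
\|\phi\|_8^8\lesssim N^3\,\Kc_{R_0}(\phi;J)^2.
\]
\end{prop}

\begin{proof}
Let $R\ge1$ and $\Kc=\Kc_R(\phi;J)$. In this proof, $\ov g$ is the space-time convolution of $\mathbf 1_Jg$ with $\chi(t,x):=h_R(t)h_R(x)$, and integrals are over $\R^2$. Write $\ov W=\ov{W(\phi)}$, $\ov G=\ov{G(\phi)}$ and
\[
\alpha:=\ov{\phi_+^2},\quad\beta:=\ov{\phi_-^2},\quad S:=\ov{\phi_+\phi_-},\quad Y:=\tfrac12\Box\,\ov{\phi^2},\quad\Delta:=\alpha\beta-S^2\ge0.
\]
By \eqref{bal} and \eqref{vir},
\begin{equation}\label{avg}
\alpha_-+\ov W_+=\mu_1,\qquad\beta_++\ov W_-=\mu_2,\qquad S=\ov W+\ov G+Y+\mu_3.
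\end{equation}
Here the $\mu_i$ collect the terms containing $\Ec(\phi)$ and the contributions of the two endpoints of $J$. Thus $\|\mu_i\|_{L^1}\lesssim\Kc$.

All these functions are integrable and have space-time Fourier support in $[-1/R,1/R]^2$. It follows that the $\mu_i$ and their first derivatives are $O(\Kc)$ in $L^1\cap L^\infty$. The functions $\alpha,\beta,\ov W$ are $O(\Kc)$ in $L^\infty_tL^1_x\cap L^\infty_{t,x}$. By \eqref{hprop}, for $g\ge0$ the derivatives of $\ov g$ of order $k$ are $O(R^{-k}\ov g)$. In particular $|Y|\lesssim R^{-2}\ov W$. For large $R$ this gives $S\ge-|\mu_3|$, and $\ov G\lesssim\Kc$ by \eqref{avg}.

\emph{Step 1.} Lemma \ref{lem:divcurl}, applied to $(\beta,\ov W)$ and $(\ov W,\alpha)$, gives $|\iint(\alpha\beta-\ov W^2)|\lesssim\Kc^2$. By \eqref{avg},
\[
\alpha\beta-\ov W^2=\Delta+2\ov W\,\ov G+\ov G^2+Y^2+2\ov GY+2\ov WY+O(\Kc|\mu_3|).
\]
We have $|\ov GY|\lesssim R^{-2}\ov W\,\ov G$. Since $\phi^2=W-\Noe$ and $\Noe\le G$, we also have $2Y=\Box\ov W+O(R^{-2}\ov G)$. An integration by parts now yields, for large $R$,
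\begin{equation}\label{Mor1}
\iint\big(\Delta+\ov W\,\ov G+\ov G^2+Y^2\big)\le C\Kc^2+\iint\ov W_+\ov W_-.
\end{equation}

\emph{Step 2.} We claim the one-sided pointwise bound
\begin{equation}\label{Mor2}
\ov W_+\ov W_-\le C\Big\{R^{-2}(\Delta+\ov G^2)+|\nabla_{t,x}Y|^2+|\nabla_{t,x}\mu_3|^2+\Kc\sum_i|\mu_i|\Big\}.
\end{equation}
Fix a point. By symmetry we may assume $\alpha\le\beta$ there. We have $\ov W_+\ov W_-=-\alpha_-\ov W_-+O(\Kc|\mu_1|)$. If $\alpha=0$, then $\alpha_-=0$ and we are done. Otherwise let $\lambda\in(0,1]$ be the value of $\sqrt{\alpha/\beta}$ at this point, regarded as a constant. Then
\[
-\alpha_-\ov W_-\le\frac{(\lambda\ov W_--\alpha_-)^2}{4\lambda}\le\frac{(\lambda S_--\alpha_-)^2}{2\lambda}+\frac12\big(\ov G_-+Y_-+\partial_-\mu_3\big)^2.
\]
The last term is bounded by the right side of \eqref{Mor2}. The function $\lambda S_--\alpha_-$ is the convolution of $\partial_-\chi$ with $\mathbf 1_J\phi_+(\lambda\phi_--\phi_+)$. By the Cauchy-Schwarz inequality,
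\[
\lambda^{-1}(\lambda S_--\alpha_-)^2\lesssim R^{-2}\lambda^{-1}\alpha\,(\lambda^2\beta-2\lambda S+\alpha)=2R^{-2}\alpha\big(\sqrt{\alpha\beta}-S\big).
\]
Finally, $\alpha\le\sqrt{\alpha\beta}$ and $S\ge-|\mu_3|$ give
\[
\alpha\big(\sqrt{\alpha\beta}-S\big)\le\Delta-S\big(\sqrt{\alpha\beta}-S\big)\le\Delta+2\sqrt{\alpha\beta}\,|\mu_3|.
\]
This proves \eqref{Mor2}.

By Plancherel's theorem, $\|\nabla_{t,x}Y\|_{L^2}\lesssim R^{-1}\|Y\|_{L^2}$. So, for a large absolute $R=R_0$, \eqref{Mor1} and \eqref{Mor2} imply
\begin{equation}\label{Mor3}
\iint\big(\ov W\,\ov G+\ov G^2\big)\lesssim\Kc^2.
\end{equation}

\emph{Step 3.} Let $t\in I\subset J$ with $|I|=1$. Sobolev's inequality in $t$ and the frequency localization in $x$ give
\[
\phi(t,x)^2\lesssim\int_I\rho*(\phi^2+\phi_t^2)(t',x)\,dt'\lesssim N\,\ov{(\phi^2+\phi_t^2)}(t,x).
\]
Moreover, $\ov{\phi_t^2}=S+\ov{\phi_x^2}\lesssim N^2\ov W+\ov G+|\mu_3|$. Since $\phi^6\le3G(\phi)$ and $\chi\lesssim\chi*_{t,x}\chi$, we conclude that
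\[
\|\phi\|_8^8\lesssim N\iint\ov G\;\ov{(\phi^2+\phi_t^2)}\lesssim N\iint\ov G\big(N^2\ov W+\ov G+|\mu_3|\big)\lesssim N^3\Kc^2.\qedhere
\]
\end{proof}

\section{High frequencies in a low-frequency background}\label{S:smooth}

It will be important that the implicit constant in the next estimate does not depend on $\theta$.

\begin{prop}\label{prop:smooth}
There are absolute constants $\theta_0,C_0>0$ with the following property. Let $0<\theta\le\theta_0$, $R=\theta^{-5}/N$, and let $P'\prec P$ be $\theta$-cutoffs. Let $\phi$ be a low-frequency wave on $J=[t_0,t_1]$ with frequency support in the support of the symbol of $P'$. Put $\Wc=\Wc_\phi$, and let $\kappa>0$ satisfy
\[
\kappa\ge\theta^{-C_0}N^{-1}\Kc_R(\phi;J).
\]
If $z(t_0)\in(1-P)H^{1/2}$ and
\[
-iz_t+\fd z+\fd^{-1}(1-P)\big(F_1+\Wc^{1/2}F_2\big)=0,
\]
then
\[
\|z\|_{L^\infty_tH^{1/2}}+\|z\|_6+\kappa^{-1/2}\|\Wc^{1/2}z^*\|_2\lesssim\|z(t_0)\|_{H^{1/2}}+\|F_1\|_{6/5}+\kappa^{1/2}\|F_2\|_2.
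\]
\end{prop}

\begin{proof}
There is $M\in[\theta N,2N]$ such that $\phi$ has frequencies $|\xi|\le M$ and $z$ has frequencies $|\xi|\ge M+\theta N$. Set
\[
p(\xi):=\lr\xi+\xi,\qquad\xi_k:=M+\tfrac k4\theta N,\qquad q_k:=p(\xi_k)\qquad(k=1,2,3).
\]
Then $1<q_k\lesssim N$ and $q_{k+1}-q_k\ge\theta N/4$.

\emph{Step 1: two balance laws.} Let $\Pi$ have symbol $1-\sigma(4(\xi-\xi_3)/(\theta N))$. Then $z_1:=\Pi z$ is the part of $z$ with positive frequencies. Put
\[
z_2:=p(D)^{-1}z_1,\qquad F:=\Pi\fd^{-1}(1-P)(F_1+\Wc^{1/2}F_2).
\]
Since $1/p(\xi)=\lr\xi-\xi$, we have $\partial_+z_1=-iz_2-iF$ and $\partial_-z_2=-iz_1-ip(D)^{-1}F$. Hence
\[
\partial_+|z_1|^2+\partial_-|z_2|^2=\Sigma:=2\Im\big(\bar z_1F+\bar z_2\,p(D)^{-1}F\big).
\]
The multipliers $\Pi$ and $N\Pi\fd^{-1}(1-P)$, and their products with $p(D)^{-1}$, have norm at most $\theta^{-C}$ on $L^6$, $L^{6/5}$ and $L^2(\Wc^{\pm1}dx)$. This follows from Mikhlin's theorem and Lemma \ref{lem:weight}. (At times when $\Wc\equiv0$ there is nothing to estimate in the weighted spaces.) Therefore
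\[
\|(z_1,z_2)\|_{L^\infty_tL^2_x}^2+\|\Sigma\|_1\lesssim\theta^{-C}N^{-1}B,
\]
where
\[
B:=\|z\|_{L^\infty_tH^{1/2}}^2+\|z\|_6\|F_1\|_{6/5}+\|\Wc^{1/2}z\|_2\|F_2\|_2.
\]
Next, let $X^\pm:=h_R*(\phi_\pm^2+W(\phi))$. By \eqref{bal}, $\partial_+X^-+\partial_-X^+=4h_R*(\phi_t\Ec(\phi))$. Lemma \ref{lem:divcurl} gives
\begin{equation}\label{sm1}
\iint_{J\times\R}\big(|z_1|^2X^+-|z_2|^2X^-\big)\le\theta^{-C}N^{-1}\Kc_R(\phi;J)B.
\end{equation}

\emph{Step 2: positivity.} We apply Lemma \ref{lem:weight} twice, each time with $K\lesssim\theta^{-3}$, so that $K/(NR)\lesssim\theta^2\ll\theta$.

First take the symbol $N^{-1}i\xi\,\sigma(8(|\xi|-M)/(\theta N))$ and the weights $h_R(x-\cdot)^{1/2}$. Then take the symbol of $N\Pi p(D)^{-1}$ and the weight $(X^-)^{1/2}$; this symbol is bounded by $N/q_3\le N/q_2-c\theta$. We obtain
\begin{equation}\label{sm2}
h_R*\phi_x^2\le\xi_1^2\,h_R*\phi^2,\qquad\int|z_2|^2X^-dx\le q_2^{-2}\int|z_1|^2X^-dx.
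\end{equation}
Since $\phi_-=\phi_+-2\phi_x$, we have $\phi_-^2\le q_1^2\phi_+^2+4q_1^2(q_1^2-1)^{-1}\phi_x^2$. With $q_1-q_1^{-1}=2\xi_1$ and \eqref{sm2}, this yields
\[
X^+-q_1^{-2}X^-\ge(1-q_1^{-2})\,h_R*\big(W(\phi)-\xi_1^{-2}\phi_x^2\big)\ge0.
\]
Consequently $X^+-q_2^{-2}X^-\ge(1-q_1^2/q_2^2)X^+\gtrsim\theta X^+$. Also $\phi_t^2\le2\phi_+^2+2\phi_x^2$ and $\rho\lesssim\theta^{-5}h_R$, so \eqref{sm2} gives $\Wc\lesssim\theta^{-5}X^+$. The left side of \eqref{sm1} is therefore at least $c\theta^6\|\Wc^{1/2}z_1\|_2^2$. The negative frequencies are treated by the reflection $x\mapsto-x$. For $C_0$ large, we arrive at
\begin{equation}\label{sm3}
\|\Wc^{1/2}z\|_2^2\le\kappa B.
\end{equation}

\emph{Step 3.} For free waves, \eqref{sm3} gives $\|\Wc^{1/2}e^{-it\fd}(1-P)g\|_2\le\kappa^{1/2}\|g\|_{H^{1/2}}$. By duality,
\[
\Big\|\int_{J'}e^{it\fd}\fd^{-1}(1-P)\Wc^{1/2}F_2\,dt\Big\|_{H^{1/2}}\le\kappa^{1/2}\|F_2\|_2\qquad(J'\subset J).
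\]
This, \eqref{Str} and the Christ-Kiselev lemma with $p=2$, $q=6$ prove the asserted bound for $\|z\|_{L^\infty_tH^{1/2}}+\|z\|_6$. Insert it into \eqref{sm3} and use Young's inequality to bound $\|\Wc^{1/2}z\|_2$, which is finite because $J$ is compact. Finally,
\[
\int\Wc(\rho*|z|)^2\le\int(\rho*\Wc)|z|^2\lesssim\int\Wc|z|^2,
\]
so $z$ may be replaced by $z^*$.
\end{proof}

\section{A priori bounds below the energy space}\label{S:apriori}

In this section $\frac12<s<1$, and $u$ is a solution on $[0,T]$ with $\|(u_0,u_1)\|_{\Hc^s}\le A$, $A\ge1$. We set
\[
\gamma:=s-\tfrac12,\qquad N:=\exp(K_sA^2),\qquad L:=\log N,\qquad\eta:=N^{-\gamma/2}.
\]
The large constant $K_s$ is chosen last. We may thus assume that $N$ is as large as we wish in terms of $s$. We write $X\lessapprox Y$ if $X\le L^{C_s}Y$.

Let $m_0\ge2$ be an even integer depending only on $s$, to be fixed in Lemma \ref{lem:small}. Put $M_m:=NL^{-3m}$ and, for $0\le m\le m_0$,
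\[
P_m:=P_{M_m,M_m},\qquad\phi_m:=P_mu,\qquad w_m:=(1-P_m)v.
\]
With $\theta_*:=L^{-3m_0}$, these are $\theta_*$-cutoffs and $P_{m_0}\prec\dots\prec P_0$. We also define
\[
a:=u^*+N^{-1}(\dt\phi_0)^*,\qquad V:=a^4e^{u^2}.
\]
Since $\|\phi_0(0)\|_{L^\infty}\lesssim_sA$ and $N^{2-2s}=N\eta^4$, the data satisfy
\begin{equation}\label{data}
E(\phi_0(0))\le C_sN\eta^4A^2+e^{C_sA^2}\le\tfrac14N\eta^2,\qquad\|w_0(0)\|_{H^s}\lesssim A\le L.
\end{equation}

\begin{prop}\label{prop:boot}
Assume that on $[0,T]$
\begin{equation}\label{boot}
\sup_tE(\phi_0)\le N\eta^2,\qquad\|w_0\|_{L^\infty_tH^s}\le\eta^{-1},\qquad\|a\|_8\le N^5.
\end{equation}
Then these bounds hold with their right sides halved. Moreover, $\|w_0\|_6\le1$ and $\|\Ec(\phi_0)\|_{6/5}\le N^C$.
\end{prop}

We assume \eqref{boot} for the rest of this section.

\subsection{Pointwise bounds and error terms}
Call $P=P_{M,d}$ \emph{admissible} if $P=P_0$, or if $M\ge M_{m_0+1}$ and $M+d\le N$. In the latter case $P=PP_0$.

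\begin{lem}\label{lem:ptw}
Let $P$ be admissible, $\phi=Pu$ and $w=(1-P)v$. The following bounds hold uniformly in $P$ and in $|y|\le1/N$:
\begin{gather}
\|w\|_{L^\infty_tH^{1/2}}+\|w\|_\infty+\|T_y\phi-u\|_\infty+\|T_yu-u\|_\infty\lessapprox\eta,\label{p1}\\
(|u|+1)^2\le3L,\qquad a\lesssim L^{1/2},\qquad E(\phi)\lesssim N\eta^2,\label{p2}\\
|\phi|\lesssim\Wc_\phi^{1/2},\qquad a\lesssim\Wc_\phi^{1/2}+w^*,\qquad V\lessapprox\Wc_\phi+(w^*)^4.\label{p3}
\end{gather}
\end{lem}

\begin{proof}
We have $w=(1-P)(P_0v+w_0)$ and $\|P_0v\|_{H^1}^2\le2N\eta^2$. So $\|w\|_{H^{1/2}}+\|\widehat w\|_{L^1}\lesssim_s(N/M)^{1/2}\eta$. Also $|T_y\phi-\phi|\le|y|^{1/2}\|\phi_x\|_{L^2}\lesssim\eta$. This proves \eqref{p1}.

If $|\phi_0(t,x)|\ge2$, integrating $W(\phi_0)$ over $[x,x+1/N]$ gives $e^{(|\phi_0(t,x)|-1)^2}\lesssim N^2$. This bounds $u$. Bernstein's inequality gives $N^{-1}|\dt\phi_0|\lesssim\eta$, which bounds $a$. By \eqref{p1} we now have $e^{\phi^2}\sim e^{\phi_0^2}$. Hence $W(\phi)\lesssim\phi^2+W(\phi_0)$, and \eqref{p2} follows.

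Next, $\phi^*+N^{-1}\rho*|\phi_t|\lesssim\Wc_\phi^{1/2}$ by the frequency localization and Jensen's inequality. Since $u=\phi+\Re w$ and $\dt\phi_0=P_0\phi_t+P_0\fd\Im w$, the bound for $a$ follows from \eqref{ptw} with $\theta=1$. Where $|u|\le2$, we deduce $V\lesssim a^4\lesssim L\Wc_\phi+(w^*)^4$. Where $|u|>2$, \eqref{p1} gives $e^{u^2}\lesssim\Wc_\phi$, so $V\lesssim L^2\Wc_\phi$.
\end{proof}

Below, $\No$ and its derivatives are evaluated only at numbers $\zeta$ with $|\zeta-u(t,x)|\lessapprox\eta$. For these, $e^{\zeta^2}\sim e^{u^2}\le N^3$.

Write $\No=f+r$, where $f$ is the Taylor polynomial of degree at most $L^2$. Then $f$ obeys the bounds for $\No$ in \eqref{elem}. By Stirling's formula, \eqref{boot} and \eqref{p2},
\begin{equation}\label{tail}
|r(\zeta)|+|\zeta r'(\zeta)|\le N^{-100}|\zeta|^7\quad(\zeta^2\le3L),\qquad\|N^{-100}a^7\|_{6/5}\le N^{-60}.
\end{equation}
The frequencies of $f(\phi_{m'})$ are at most $2L^2M_{m'}$, so
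\begin{equation}\label{supp}
(1-P_m)f(\phi_{m'})=0\qquad(m<m').
\end{equation}

\begin{lem}\label{lem:err}
Let $P'\prec P$ be admissible $\theta$-cutoffs, $\phi=Pu$, $w=(1-P')v$, $R\ge2/(\theta N)$ and $J\subset[0,T]$. Then
\begin{equation}\label{e1}
\Err_R(\phi;J)\lesssim\theta^{-C}N^4\iint_{J\times\R}w^*a^5.
\end{equation}
If $\theta=\theta_*$, $P=P_m$ and $P'=P_{m'}$ with $m<m'$, then also
\begin{equation}\label{e2}
|\Ec(\phi)|\lessapprox\big(Vw^*+N^{-100}a^7\big)^*,\qquad\Err_R(\phi;J)\lessapprox1+N\iint_{J\times\R}V(w^*)^2.
\end{equation}
\end{lem}

\begin{proof}
We have $\Ec(\phi)=\No(\phi)-P\No(u)$. For $\psi\in\{\phi,\phi_t,\phi_x\}$, put $\psi_1=P'\psi$ and $\psi_2=\psi-\psi_1$. Let $\phi'=P'u$. By \eqref{ptw},
\begin{gather*}
|\phi|+|\phi'|+N^{-1}(|\psi_1|+|\psi_2|)\lesssim\theta^{-1}a,\\
|u-\phi|+|u-\phi'|+N^{-1}|\psi_2|\lesssim\theta^{-1}w^*.
\end{gather*}
The product $\psi_1(1-P)\No(u)$ has frequencies at least $\theta N>1/R$. Hence
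\begin{equation}\label{e3}
h_R*(\psi_1\Ec(\phi))=h_R*\big(\psi_1(\No(\phi)-\No(u))\big).
\end{equation}
By \eqref{elem}, $|\No(\phi)-\No(u)|\lesssim\theta^{-C}N^3a^4w^*$ and $|\Ec(\phi)|\lesssim\theta^{-C}N^3(a^5)^*$. Use the first bound in \eqref{e3}. Use the second for $\psi_2\Ec(\phi)$, moving the star onto $w^*$. This gives \eqref{e1}.

In the second case, \eqref{supp} yields
\[
\Ec(\phi)=[f(\phi)-f(\phi')]-P[f(u)-f(\phi')]+r(\phi)-Pr(u).
\]
This proves the first bound in \eqref{e2}. Since $|\psi_2|\lessapprox N\min(w^*,a)$ and $\|a\|_8^8\le N^{40}$, it also controls the contribution of $\psi_2$. For $\psi_1$ we use \eqref{e3} and Taylor's formula
\[
\big|\No(u)-\No(\phi)-f'(\phi')(u-\phi)\big|\lessapprox a^3e^{u^2}(w^*)^2+N^{-100}a^7.
\]
The product $\psi_1f'(\phi')(u-\phi)$ has frequencies at least $M_m-2L^2M_{m'}>1/R$, so convolution with $h_R$ annihilates it. The remaining terms are bounded as claimed, because $|\psi_1|\lessapprox Na$.
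\end{proof}

\subsection{A polynomial bound}
The quintic interaction of a wave with itself is critical, and its $L^6_{t,x}$-norm is not controlled by the Morawetz estimate. We handle it by an iteration of the type used in \cite{GG}.

\begin{lem}\label{lem:poly}
There is an absolute constant $C_1$, independent of $m_0$, such that
\[
\iint_{[0,T]\times\R}\big\{(w_m^*)^6+w_m^*a^5\big\}\le N^{C_1}\qquad(0\le m\le m_0).
\]
\end{lem}

\begin{proof}
Let $M=M_{m_0+1}$. For $j\ge0$ put
\[
\wt P_j:=P_{(1+2^{-j})M,\,2^{-j-1}M},\qquad\wt w_j:=(1-\wt P_j)v,\qquad\Omega_j(J):=\iint_{J\times\R}\big\{(\wt w_j^*)^6+\wt w_j^*a^5\big\}.
\]
Then $\wt P_{j+2}\prec\wt P_{j+1}\prec\wt P_j$ are admissible $\theta$-cutoffs for $\theta=2^{-j-3}M/N\ge2^{-j}/N$. Let $\phi=\wt P_{j+1}u$ and $\Wc=\Wc_\phi$. By \eqref{p2} and \eqref{e1}, there is an absolute $C_2$ with the following property. Whenever $\Omega_{j+2}(J)\le1$, Proposition \ref{prop:smooth} applies to $\phi$ and $P=\wt P_j$ with $\kappa=\kappa_j:=(2^jN)^{C_2}$.

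Let $\eps>0$ be a small absolute constant, and suppose that
\begin{equation}\label{Jsmall}
\Omega_{j+2}(J)\le\eps^6,\qquad\|a\|_{L^8(J\times\R)}^4\le\kappa_j^{-1}N^{-4}.
\end{equation}
The cutoffs are uniformly bounded on $L^6$, so $\|\wt w_{j+1}\|_6\lesssim\eps$.

Where $|\phi|\le|\wt w_{j+1}|$, we have $|u|\le2|\wt w_{j+1}|\le1$. Elsewhere $|u|\le2|\phi|\lesssim\Wc^{1/2}$. Thus
\[
\No(u)=F_1+\Wc^{1/2}F_2,\qquad|F_1|\lesssim|\wt w_{j+1}|^5,\qquad|F_2|\lesssim N^3a^4.
\]
Proposition \ref{prop:smooth} and \eqref{p1} give
\[
\|\wt w_j\|_6+\kappa_j^{-1/2}\|\Wc^{1/2}\wt w_j^*\|_2\lesssim L^{C_s}\eta+\eps^5+N^{-1}\lesssim\eps^5.
\]
By \eqref{p3}, $a^5\lesssim(\wt w_{j+1}^*)^5+\Wc^{1/2}a^4$. Therefore
\[
\Omega_j(J)\lesssim\|\wt w_j\|_6^6+\|\wt w_j\|_6\|\wt w_{j+1}\|_6^5+\|\Wc^{1/2}\wt w_j^*\|_2\|a\|_8^4\lesssim\eps^{10}.
\]

Write $\Omega_j=\Omega_j([0,T])$. We can divide $[0,T]$ into at most $1+\eps^{-6}\Omega_{j+2}+N^{48}\kappa_j^2$ intervals satisfying \eqref{Jsmall}. Summing over them gives
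\[
\Omega_j\le C\eps^4\,\Omega_{j+2}+CN^{48}\kappa_j^2.
\]
Fix $\eps$ so that $C\eps^4\le\frac12\,16^{-C_2}$. Since $T<\infty$, we have $v,a\in L^6([0,T]\times\R)$, and so $\sup_j\Omega_j<\infty$. Iteration therefore yields $\Omega_0\lesssim N^{48+2C_2}$. Finally, $w_m=(1-P_m)\wt w_0$, so $w_m^*\lessapprox\wt w_0^*$.
\end{proof}

\subsection{Smallness of the high frequencies}
Define
\[
\omega_m(J):=\iint_{J\times\R}\big\{V(w_m^*)^2+(w_m^*)^6\big\},\qquad V_y:=V+T_yV.
\]

\begin{lem}\label{lem:V}
Let $m+2\le m_0$, $|y|\le1/N$, $J=[t_0,t_1]$ and $\omega_{m+2}(J)\le\eta$. If $z(t_0)\in(1-P_m)H^{1/2}$ and
\[
-iz_t+\fd z+\fd^{-1}(1-P_m)\big(F_1+V_y^{1/2}F_2\big)=0,
\]
then
\[
\|z\|_{L^\infty_tH^{1/2}}+\|z\|_6+\eta^{-1/3}\|V_y^{1/2}z^*\|_2\lessapprox\|z(t_0)\|_{H^{1/2}}+\|F_1\|_{6/5}+\eta^{1/3}\|F_2\|_2.
\]
\end{lem}

\begin{proof}
Let $\phi=\phi_{m+1}$, $\Wc=\Wc_\phi$ and $R=\theta_*^{-5}/N$. By \eqref{p2} and \eqref{e2}, $\Kc_R(\phi;J)\lessapprox N\eta$. So Proposition \ref{prop:smooth} applies with $\kappa=\eta^{2/3}$.

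By \eqref{p3} and $T_y\Wc\sim\Wc$,
\[
V_y^{1/2}\lessapprox\Wc^{1/2}+b,\qquad b:=(w_{m+1}^*)^2+T_y(w_{m+1}^*)^2.
\]
Here $\|b\|_3\lesssim\|w_{m+2}\|_6^2\le\eta^{1/3}$. Hence $V_y^{1/2}F_2=bF_2'+\Wc^{1/2}F_2'$ with $|F_2'|\lessapprox|F_2|$, and $\|bF_2'\|_{6/5}\lessapprox\eta^{1/3}\|F_2\|_2$. Likewise,
\[
\|V_y^{1/2}z^*\|_2\lessapprox\|\Wc^{1/2}z^*\|_2+\eta^{1/3}\|z\|_6.
\]
The lemma now follows from Proposition \ref{prop:smooth}.
\end{proof}

\begin{lem}\label{lem:small}
If $m_0$ is large enough in terms of $s$, then
\[
\omega_0([0,T])+\omega_2([0,T])\lessapprox\eta^{7/3}.
\]
\end{lem}

\begin{proof}
Suppose $\omega_{m+2}(J)\le\eta$. By \eqref{supp},
\[
(1-P_m)\No(u)=(1-P_m)\big(f(u)-f(\phi_{m+2})+r(u)\big),
\]
and $|f(u)-f(\phi_{m+2})|\lessapprox V|w_{m+2}|$. Apply Lemma \ref{lem:V} to $z=w_m$ with $y=0$, $F_1=r(u)$ and $\|F_2\|_2\lessapprox\eta^{1/2}$. By \eqref{p1} and \eqref{tail},
\[
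\|w_m\|_6+\eta^{-1/3}\|V^{1/2}w_m^*\|_2\lessapprox\eta^{5/6}.
\]
Thus $\omega_m(J)\lessapprox\eta^{7/3}$. Dividing $[0,T]$ into such intervals, we get
\[
\omega_m([0,T])\lessapprox\eta^{7/3}+\eta^{4/3}\omega_{m+2}([0,T]).
\]
Since $V(w^*)^2\le N^3\{(w^*)^6+w^*a^5\}$, Lemma \ref{lem:poly} gives $\omega_{m_0}([0,T])\le N^{C_1+4}$. Take $m_0=2k+2$, where $k=k(s)$ satisfies $\eta^{4k/3}N^{C_1+4}\le\eta^3$, and iterate.
\end{proof}

\subsection{Proof of Proposition \ref{prop:boot}}
Lemma \ref{lem:small} gives $\|w_0\|_6\le1$. Combine the first bound in \eqref{e2}, for $m=0$ and $m'=2$, with
\[
(Vw_2^*)^{6/5}\le N^4\{(w_2^*)^6+w_2^*a^5\}.
\]
Lemma \ref{lem:poly} and \eqref{tail} then give $\|\Ec(\phi_0)\|_{6/5}\le N^C$. It remains to improve \eqref{boot}.

\emph{The energy.} By \eqref{e2} and Lemma \ref{lem:small},
\[
\Err_{R_0}(\phi_0;[0,T])\lessapprox1+N\eta^{7/3}.
\]
This is at most $\frac14N\eta^2$ for large $N$. With \eqref{data}, we obtain $E(\phi_0)\le\frac12N\eta^2$ and $\Kc_{R_0}(\phi_0;[0,T])\le N$.

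\emph{The $L^8$-norm.} If $T<1$, it suffices to use $\|a\|_{L^\infty_tL^2_x}\lesssim N^{1/2}$ and \eqref{p2}. If $T\ge1$, Proposition \ref{prop:Mor} gives $\|\phi_0\|_8\lesssim N^{5/8}$. Also $\|w_0\|_8\le1$ by interpolation, so $\|u\|_8\lesssim N^{5/8}$. The equation for $\phi_0$ and $|\No(u)|\lesssim L^2N^3|u|$ yield $\|\dt^2\phi_0\|_8\le N^4$. Interpolation in $t$ gives $\|\dt\phi_0\|_8\lesssim N^4$. Hence $\|a\|_8\lesssim N^3$.

\emph{The $H^s$-norm.} Let $|y|\le1/N$, $\delta:=T_y-1$ and $z:=\delta w_0$. Write $u=\phi+b$ with $\phi=\phi_2$ and $b=\Re w_2$. By \eqref{supp}, the forcing term in the equation for $z$ is
\[
\fd^{-1}(1-P_0)\,\delta\big(f(\phi+b)-f(\phi)+r(u)\big).
\]
Since $b=\Re w_0+P_0b$, \eqref{ptw} gives
\[
|\delta b|\le|z|+CN|y|\,\rho*|w_2|,\qquad|\delta\phi|+|\delta\phi_0|\lessapprox N|y|a.
\]
Change first $b$ and then $\phi$ to its translate. By \eqref{elem},
\[
\big|\delta\big(f(\phi+b)-f(\phi)\big)\big|\lessapprox V_y|\delta b|+a^3e^{u^2}|b|\,|\delta\phi|.
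\]
By \eqref{tail} and $\delta u=\Re z+\delta\phi_0$,
\[
|\delta r(u)|\lessapprox V_y|z|+N|y|\,N^{-100}(a+T_ya)^7.
\]
Recall that $T_y\rho\sim\rho$ and $\omega_2([0,T])\lessapprox\eta^{7/3}$. Thus Lemma \ref{lem:V} applies on $[0,T]$ with $m=0$ and
\[
\|F_1\|_{6/5}\lessapprox N|y|\,N^{-60},\qquad\|F_2\|_2\lessapprox\|V_y^{1/2}z\|_2+N|y|\,\eta^{7/6}.
\]
The term $\|V_y^{1/2}z\|_2$ is absorbed by the left side of that lemma, and we get
\[
\|\delta w_0\|_{L^\infty_tH^{1/2}}\lessapprox\|\delta w_0(0)\|_{H^{1/2}}+N|y|\,\eta^{3/2}.
\]
For $g$ with frequencies $|\xi|\ge N$, Plancherel's theorem shows that
\[
\|g\|_{H^s}^2\sim_s\int_{|y|\le1/N}\|T_yg-g\|_{H^{1/2}}^2\,\frac{dy}{|y|^{1+2\gamma}}.
\]
Therefore $\|w_0(t)\|_{H^s}\lessapprox A+N^\gamma\eta^{3/2}\le L+\eta^{-1/2}$. For large $N$ this implies $\|w_0(t)\|_{H^s}\le\frac12\eta^{-1}$. \qed

\section{Global existence and scattering}

\begin{proof}[Proof of Theorem \ref{thm:main}]
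By time reversal it suffices to consider $t\ge0$. First let $\frac12<s<1$, and let $[0,T_*)$ be the maximal interval of existence. The left sides of \eqref{boot} are continuous in $T$, and by \eqref{data} the inequalities are strict at $T=0$. Proposition \ref{prop:boot} therefore shows that \eqref{boot} holds for every $T<T_*$. In particular,
\[
\|v(t)\|_{H^s}\le\|P_0v(t)\|_{H^1}+\|w_0(t)\|_{H^s}\lesssim N^{1/2}.
\]
Hence $T_*=\infty$, and \eqref{expbound} holds.

Propositions \ref{prop:boot} and \ref{prop:stab} give $\|\phi_0\|_6\le C(N)$ on $[0,T]$, uniformly in $T$. Since $u=\phi_0+\Re w_0$, we obtain
\[
\|u\|_{L^\infty([0,\infty)\times\R)}+\|u\|_{L^6([0,\infty)\times\R)}\le C(s,A).
\]
Proposition \ref{prop:LWP} now yields \eqref{mainbound} and scattering. If $s\ge1$, we use the last display with $\frac34$ in place of $s$, and then Proposition \ref{prop:LWP} at regularity $s$.
\end{proof}

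\section{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $b\ge1$, let $y$ solve $y''+y+\No(y)=0$ with $y(0)=b$ and $y'(0)=0$. Then $(y')^2+W(y)=W(b)$. By convexity, $W(y)\le(y/b)W(b)$ on $[0,b]$. So the first zero $t_b$ of $y$ satisfies
\[
t_b\le2b\,W(b)^{-1/2}\lesssim be^{-b^2/2},\qquad|y'(t_b)|=W(b)^{1/2}\sim e^{b^2/2}.
\]
Suppose that $u_0\in H^1$ equals $b$ on $[-\ell,\ell]$, that $u_1=0$, and that $2t_b\le\ell\le1$. By finite speed of propagation, $u_t(t_b,x)=y'(t_b)$ for $|x|\le\ell/2$. Pairing with a bump function adapted to this interval gives
\begin{equation}\label{lower}
\|u_t(t_b)\|_{H^{s-1}}\gtrsim_s\ell^{1+|1-s|}e^{b^2/2}.
\end{equation}

For (ii), take $\ell=1$ and $u_0=b\psi$, where $\psi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$ and $b=A/\|\psi\|_{H^s}$.

For (i), consider the Moser functions
\[
g_n(x):=\min\Big\{1,\frac{\log_+(1/|x|)}{\log n}\Big\}.
\]
The same formula defines a function on $\R^2$ whose $H^1$-norm is $O((\log n)^{-1/2})$. By the trace theorem, $\|g_n\|_{H^{1/2}(\R)}\lesssim(\log n)^{-1/2}$. Also $\|g_n\|_{L^2(\R)}\lesssim(\log n)^{-1}$. Take
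\[
\ell=1/n,\qquad b^2=2(3+|1-s|)\log n,\qquad u_0=bg_n\in H^1(\R).
\]
These data are bounded in $\Hc^{1/2}$. By interpolation they tend to zero in $\Hc^s$ for $s<\frac12$. For large $n$ we have $2t_b\le\ell$, and \eqref{lower} gives $\|u_t(t_b)\|_{H^{s-1}}\gtrsim_sn^2$.
\end{proof}

\end{document}
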